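\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[The coisotropic Hofer-Zehnder capacity]{The coisotropic Hofer-Zehnder
capacity and Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short finite-dimensional proof of the theorem of Lisi and Rieser
that their relative Hofer-Zehnder invariant is a coisotropic capacity. The
sharp upper bound is obtained by adding one angular variable to a discrete
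action function. Apart from calculus, the proof uses only the fact that a ball
does not retract onto its boundary.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic capacity turns the rigidity discovered by Gromov \cite{Gromov}
into a numerical invariant \cite{EH}. For the capacity of Hofer and Zehnder
\cite{HZ}, the formal properties follow quickly from the definition, and the
difficulty lies in a single upper bound, which is an existence theorem for
periodic orbits.

Barraud and Cornea \cite{BC} initiated the study of such invariants relative to
a Lagrangian submanifold. Lisi and Rieser \cite{LR} formulated axioms for a
capacity relative to a coisotropic submanifold, and proved that they hold for a
version of the Hofer-Zehnder capacity in which leafwise chords take the place
of periodic orbits. Again the difficulty lies in an upper bound. They obtain it
by extending the Hamiltonian piecewise quadratically at infinity and applying
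the Leray-Schauder degree on a space of $H^{1/2}$ paths. In the same analytic
framework, Jin and Lu proved a representation formula for convex domains, which
gives another derivation of the bound \cite{JL1}, and constructed a coisotropic
Ekeland-Hofer capacity \cite{JL2}. For Lagrangians, Floer theory also provides
upper bounds; see Humili\`ere, Leclercq and Seyfaddini \cite{HLS} and, for a
modified capacity, Lisi and Rieser \cite{LR2}.

In this paper we prove the theorem of Lisi and Rieser, in every codimension and
with the sharp constant, by finding a critical point of one explicit function
of finitely many variables. This function, given in \eqref{eq:Phi}, is a
discrete action plus a term $G(x_n)\sin^2\theta$, where $\theta$ is an extra
real variable. The extra term does the work of the quadratic extension, and the
Hamiltonian is never modified. We therefore need no preliminary deformation of
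the domain, no estimates for a quadratic Hamiltonian, and no analysis of the
orbits it creates at infinity. Since the setting is finite-dimensional, we also
need no Fourier series, Sobolev spaces or regularity theory.

Several ingredients are borrowed. The discrete action is Chaperon's method of
broken geodesics \cite{Chaperon}. Finite-dimensional methods were used to
construct capacities by Viterbo \cite{Viterbo}, and to treat the absolute
Hofer-Zehnder capacity by McDuff and Salamon \cite[Chapter 12]{MS}. The linking
argument is Rabinowitz's \cite{Rabinowitz}, and the use of positive action to
exclude constant orbits comes from \cite{HZ,LR}. Bounding a capacity by the
oscillation of a displacing Hamiltonian, which is the role of $G$, is the
principle behind Hofer's energy-capacity inequality \cite{Hofer}. Finally,
adding a variable with two critical values is akin to the doubling trick for
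generating functions \cite[Section 3.2]{ACGK}, \cite[Section 4]{CS}. What we
believe to be new is the use of such a variable to turn displacement directly
into a linking configuration. No result of these works is assumed below.

We first recall the definitions of \cite{LR}. Hamiltonians are smooth and
autonomous, and $\omega(X_H,\cdot)=-dH$. We write points of $\R^{2n}$ as
$z=(x,y)$ with $x,y\in\R^n$, and take $\omega_0=\sum dx_i\wedge dy_i$, so that
Hamilton's equations read $\dot x=-\partial_yH$, $\dot y=\partial_xH$.

\begin{defn}
For $0\le k<n$, set
\begin{align*}
\R^{n,k}&=\{(x,y)\in\R^{2n} \mid y_{k+1}=\dots=y_n=0\},\\
V_0&=\{(x,0)\in\R^{2n} \mid x_1=\dots=x_k=0\},\\
W(R)&=\{(x,y)\in\R^{2n} \mid x_n^2+y_n^2<R^2 \text{ or } y_n<0\}.
\end{align*}
We denote open balls by $B(a,r)$, with $B(r)=B(0,r)$, and put
$B^{n,k}(r)=B(r)\cap\R^{n,k}$ and $W^{n,k}(R)=W(R)\cap\R^{n,k}$.
\end{defn}

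The subspace $\R^{n,k}$ is coisotropic, and its characteristic leaves are the
translates of $V_0$ that it contains. The sets $B^{n,k}(r)$ and
$W^{n,k}(R)=\R^{n,k}\cap\{|x_n|<R\}$ are convex. In each of them, too, two
points share a leaf exactly when their difference lies in $V_0$.

\begin{defn}
Let $N$ be a coisotropic submanifold of positive codimension in $(M,\omega)$.
An equivalence relation $\sim$ on $N$ is \emph{coisotropic} if its classes are
unions of leaves. A \emph{coisotropic capacity} assigns to each tuple
$(M,N,\omega,\sim)$ a number in $[0,\infty]$, subject to three axioms.
\begin{enumerate}
\item Monotonicity. Let $\psi\colon(M_0,\omega_0)\to(M_1,\omega_1)$ be a
symplectic embedding, with $\dim M_0=\dim M_1$. Suppose that it is
\emph{relative}, meaning $\psi^{-1}(N_1)=N_0$, and that it \emph{respects the
relations}, meaning that $\psi(z)\sim_1\psi(z')$ implies $z\sim_0z'$. Then
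\[
c(M_0,N_0,\omega_0,\sim_0)\le c(M_1,N_1,\omega_1,\sim_1).
\]
\item Conformality. $c(M,N,\alpha\omega,\sim)=|\alpha|\,c(M,N,\omega,\sim)$ for
all real $\alpha\ne0$.
\item Non-triviality. For the standard form and the leaf relation,
\[
c\big(B(1),B^{n,k}(1)\big)=c\big(W(1),W^{n,k}(1)\big)=\frac{\pi}{2}.
\]
\end{enumerate}
\end{defn}

As in the last axiom, we omit the standard form and the leaf relation from the
notation for subsets of $\R^{2n}$.

\begin{defn}\label{def:c}
A Hamiltonian $H\colon M\to\R$ is \emph{simple} if there are a constant $m(H)$,
an open set $U$ and a compact set $K\subset M\setminus\partial M$, both sets
meeting $N$ in a non-empty proper subset of $N$, such that
\[
0\le H\le m(H),\qquad H|_U=0,\qquad H|_{M\setminus K}=m(H).
\]
A \emph{chord of length} $T>0$ is an orbit $\gamma\colon[0,T]\to M$ of $X_H$
with $\gamma(0),\gamma(T)\in N$ and $\gamma(0)\sim\gamma(T)$. A simple
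Hamiltonian is \emph{admissible} if all its chords of length at most $1$ are
constant. With the convention $\sup\emptyset=0$, put
\[
c(M,N,\omega,\sim)=\sup\{m(H)\mid H\text{ is admissible}\}.
\]
\end{defn}

\begin{rem}
In \cite{LR}, admissibility means that for each non-constant orbit $\gamma$
starting on $N$, the infimum of the times $t>0$ with $\gamma(t)\in N$ and
$\gamma(t)\sim\gamma(0)$ exceeds $1$. This clearly implies the condition above.
Conversely, under the condition above these times exceed $1$ and, by
transitivity of $\sim$, are more than $1$ apart. Their infimum is thus attained
or infinite, and the two definitions agree.
\end{rem}

The result to be proved is the following.

\begin{thm}[{\cite[Theorem 1.14]{LR}}]\label{thm:main}
The invariant $c$ of Definition \ref{def:c} satisfies the monotonicity,
conformality and non-triviality axioms.
\end{thm}

We also recover the non-squeezing obstruction of \cite[Corollary 1.15]{LR}.

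\begin{cor}\label{cor:squeeze}
Let $a=(0,\dots,0,b)\in\R^{2n}$ with $|b|<1$, and let $r=\sqrt{1-b^2}$. If
$(B(a,1),B^{n,k}(r))$ has a relative symplectic embedding into
$(W(R),W^{n,k}(R))$ that respects the leaf relations, then
\[
\arcsin r-r\sqrt{1-r^2}\le\frac{\pi}{2}R^2 .
\]
\end{cor}

\section{Formal properties and a lower bound}

The arguments in this section are essentially those of \cite{HZ,LR}, and are
included for completeness.

\begin{lem}\label{lem:formal}
The invariant $c$ is monotone and conformal.
\end{lem}

\begin{proof}
Let $\psi$ be as in the monotonicity axiom, and let $H$ be admissible on $M_0$
with $m(H)>0$, so that $U\subset K\subset M_0\setminus\partial M_0$. Extend
$H\circ\psi^{-1}$ to $M_1$ by the constant $m(H)$. The result is simple, with
the sets $\psi(U)$ and $\psi(K)$. Each of its non-constant chords lies in
$\psi(K)$ and, by the two conditions on $\psi$, pulls back to a non-constant
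chord of $H$ of the same length. The extension is therefore admissible, which
proves monotonicity.

The vector field of $|\alpha|H$ with respect to $\alpha\omega$ is $\pm X_H$. It
has the same chords as $X_H$, up to reversal of time. Hence
$H\mapsto|\alpha|H$ is a bijection between the admissible Hamiltonians for
$\omega$ and those for $\alpha\omega$, which proves conformality.
\end{proof}

\begin{prop}\label{prop:lower}
For $a$ and $r$ as in Corollary \ref{cor:squeeze},
\[
c\big(B(a,1),B^{n,k}(r)\big)\ge\arcsin r-r\sqrt{1-r^2}.
\]
In particular, $c(B(1),B^{n,k}(1))\ge\pi/2$.
\end{prop}

\begin{proof}
For $b^2<s<1$, let $\sigma(s)=\arccos(|b|/\sqrt s)\in(0,\pi/2]$. Take a smooth
function $f$ with $f(0)=0$ whose derivative is compactly supported in $(b^2,1)$
and satisfies $0\le f'<\sigma$ there. Then $H(z)=f(|z-a|^2)$ vanishes near the
origin and is simple, with $m(H)=f(1)$.

Identify $\R^{2n}$ with $\C^n$ by $z=x+iy$. A non-constant chord of length $T$
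has the form
\[
\gamma(t)=a+e^{2if'(s)t}(\gamma(0)-a),\qquad s=|\gamma(0)-a|^2,\quad f'(s)>0.
\]
For each $j<n$, the $j$-th coordinates of $\gamma(0)$ and $\gamma(T)$ are equal
or both real. If one of these coordinates is non-zero, then $2f'(s)T\in\pi\Z$.
Otherwise the last coordinate of $\gamma$ starts and ends on the real axis and
runs along the circle $|z_n-ib|^2=s$, which that axis cuts into arcs of angles
$2\sigma(s)$ and $2\pi-2\sigma(s)$. In both cases $2f'(s)T\ge2\sigma(s)$, so
$T>1$. Thus $H$ is admissible. We can make $f(1)$ arbitrarily close to
\[
\int_{b^2}^1\sigma(s)\,ds
=\Big[s\,\sigma(s)-|b|\sqrt{s-b^2}\Big]_{b^2}^1
=\arcsin r-r\sqrt{1-r^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:squeeze}, given Theorem
\ref{thm:main}]
The dilation $z\mapsto Rz$ and the three axioms give
$c(W(R),W^{n,k}(R))=\pi R^2/2$. Now apply monotonicity and Proposition
\ref{prop:lower}.
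\end{proof}

\section{An upper bound for $c(W(1),W^{n,k}(1))$}

The upper bound is a consequence of the following existence statement.

\begin{prop}\label{prop:chord}
Let $0\le k<n$. Let $H\colon\R^{2n}\to[0,\infty)$ be smooth, equal to a
constant $m$ outside a compact set $K$, and zero on an open neighbourhood $U$
of a point $z_0\in\R^{n,k}$. Suppose that a smooth function
$g\colon\R\to(0,\infty)$ satisfies
\begin{equation}\label{eq:g}
\int_\R g\le m\qquad\text{and}\qquad K\cap\{y_n=g(x_n)\}=\emptyset .
\end{equation}
Then $X_H$ has a non-constant orbit $\gamma$ such that $\gamma(0)$ and
$\gamma(1)$ lie on the same leaf of $\R^{n,k}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition
\ref{prop:chord}]
Let $H$ be simple on $W(1)$ with $m=m(H)>\pi/2$, and extend it to $\R^{2n}$ by
the constant $m$. Since $\int_{-1}^1\sqrt{1-s^2}\,ds=\pi/2<m$, there is a
smooth $g>0$ with $g(s)\ge\sqrt{1-s^2}$ on $[-1,1]$ and $\int_\R g\le m$. The
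hypersurface $\{y_n=g(x_n)\}$ misses $W(1)$, so \eqref{eq:g} holds. The orbit
given by Proposition \ref{prop:chord} is non-constant, and so lies in
$K\subset W(1)$. It is thus a chord of length $1$ for $W^{n,k}(1)$, and $H$ is
not admissible.

The inclusion $B(1)\subset W(1)$ is relative and respects the leaf relations.
Lemma \ref{lem:formal} and Proposition \ref{prop:lower} now give the first two
axioms, as well as
\[
\frac\pi2\le c\big(B(1),B^{n,k}(1)\big)\le c\big(W(1),W^{n,k}(1)\big)
\le\frac\pi2. \qedhere
\]
\end{proof}

It remains to prove Proposition \ref{prop:chord}. We fix its data, and let
$\phi^t$ be the flow of $X_H$.

\subsection{The finite-dimensional setting}

We use the classical generating function for a short piece of the flow.

\begin{lem}\label{lem:S}
For every sufficiently small $\tau>0$ there is a smooth function
$S\colon\R^{2n}\to[0,\infty)$, equal to $0$ on $U$ and to $\tau m$ outside $K$,
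such that for all $(x,y)\in\R^{2n}$,
\begin{equation}\label{eq:S}
\phi^\tau\big(x,\;y-\partial_xS(x,y)\big)=\big(x-\partial_yS(x,y),\;y\big).
\end{equation}
\end{lem}

\begin{proof}
Write $\phi^t(x,y)=(q_t,p_t)$ and set $\kappa_t(x,y)=(x,p_t)$. Since $X_H$ has
compact support, for small $\tau$ we have $\|D\kappa_t-\Id\|\le1/2$ on
$\R^{2n}$ for all $t\in[0,\tau]$. These $\kappa_t$ are then diffeomorphisms of
$\R^{2n}$. Define functions on $\R^{2n}$ by
\[
A_t=\int_0^t\big((x-q_s)\cdot\dot p_s+H\big)\,ds,
\qquad S_t=A_t\circ\kappa_t^{-1}.
\]
Hamilton's equations give
$dH=d(H\circ\phi^t)=\dot p_t\cdot dq_t-\dot q_t\cdot dp_t$. It follows that
\[
dA_t=(p_t-y)\cdot dx+(x-q_t)\cdot dp_t,
\]
because both sides vanish at $t=0$ and both have $t$-derivative
$\dot p_t\cdot dx-\dot q_t\cdot dp_t+(x-q_t)\cdot d\dot p_t$. In other words,
\[
(\partial_xS_t)(x,p_t)=p_t-y,\qquad(\partial_yS_t)(x,p_t)=x-q_t,
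\]
which gives \eqref{eq:S} for $S=S_\tau$. Differentiating $S_t(x,p_t)=A_t$ in
$t$ now yields $(\partial_tS_t)\circ\kappa_t=H$, so
\[
S=\int_0^\tau H\circ\kappa_t^{-1}\,dt .
\]
The remaining claims follow, since $H\ge0$ and $\kappa_t$ fixes every point of
$U$ and of $\R^{2n}\setminus K$.
\end{proof}

Fix such an $S$ with $\tau=1/\ell$, where $\ell$ is a large integer. Let
$E=(\R^{2n})^\ell$, with points $\xi=(\xi_1,\dots,\xi_\ell)$, where
$\xi_j=(u_j,v_j)\in\R^n\times\R^n$. With the convention $v_0=u_{\ell+1}=0$, put
\[
Q(\xi)=\sum_{j=1}^\ell u_j\cdot(v_j-v_{j-1}).
\]
Then $\partial_{u_j}Q=v_j-v_{j-1}$ and $\partial_{v_j}Q=u_j-u_{j+1}$. These all
vanish only at $\xi=0$, so the quadratic form $Q$ is non-degenerate.

\subsection{An extended action function}

Let $G(s)=\int_{-\infty}^sg$, so that $0<G<m$. On the vector space
$\X=\R^{n,k}\times E\times\R$, define
\begin{equation}\label{eq:Phi}
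\Phi(z,\xi,\theta)=Q(\xi)-\sum_{j=1}^\ell S(z+\xi_j)+G(x_n)\sin^2\theta,
\qquad z=(x,y).
\end{equation}
The first two terms are the discrete action. As $\theta$ runs from $0$ to
$\pi$, the third switches the Hamiltonian $G(x_n)$ on and off again. The
time-one map of this Hamiltonian moves $\R^{n,k}$ off $K$.

\begin{lem}\label{lem:crit}
If $\Phi$ has a positive critical value, then the conclusion of Proposition
\ref{prop:chord} holds.
\end{lem}

\begin{proof}
Let $(z,\xi,\theta)$ be a critical point with $\Phi>0$. The derivatives in
$\xi$ give
\begin{equation}\label{eq:crit}
v_j-v_{j-1}=\partial_xS(z+\xi_j),\qquad u_j-u_{j+1}=\partial_yS(z+\xi_j),
\qquad 1\le j\le\ell .
\end{equation}
Put $\zeta_j=z+(u_{j+1},v_j)$ for $0\le j\le\ell$. By \eqref{eq:crit}, equation
\eqref{eq:S} at the point $z+\xi_j$ reads $\phi^\tau(\zeta_{j-1})=\zeta_j$.
Hence the orbit $\gamma(t)=\phi^t(\zeta_0)$ passes through all the $\zeta_j$,
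and
\[
\gamma(0)=z+(u_1,0),\qquad\gamma(1)=z+(0,v_\ell).
\]
Summing \eqref{eq:crit} gives $\sum_j\nabla S(z+\xi_j)=(v_\ell,u_1)$. The
vanishing of the derivatives of $\Phi$ in $(y_1,\dots,y_k)$, in $x$ and in
$\theta$ therefore means, respectively, that
\[
(u_1,0)\in V_0,\qquad v_\ell=\big(0,\dots,0,\,g(x_n)\sin^2\theta\big),
\qquad\sin^2\theta\in\{0,1\}.
\]
In particular, $\gamma(0)$ lies on the leaf through $z$.

If $\gamma$ were constant, we would have $u_1=v_\ell=0$, so $\sin\theta=0$ and
every $\zeta_j$ would equal $z$. This would force $\xi=0$ and
$\Phi=-\ell S(z)\le0$. So $\gamma$ is non-constant, and hence lies in $K$. If
$\sin^2\theta=1$, then $\gamma(1)$ lies on $\{y_n=g(x_n)\}$, since $y_n$
vanishes on $\R^{n,k}$. This contradicts \eqref{eq:g}. Thus $\sin\theta=0$ and
$\gamma(1)=z$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\beta>0$. If $|\nabla\Phi|$ is not bounded away from zero on
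$\{\Phi\ge\beta\}$, then this set contains a critical point.
\end{lem}

\begin{proof}
Take points $(z^\nu,\xi^\nu,\theta^\nu)$ in $\{\Phi\ge\beta\}$ along which
$\nabla\Phi\to0$. By periodicity we may assume $\theta^\nu\in[0,\pi]$. Since
$\nabla S$ is bounded, so is $\nabla Q(\xi^\nu)$, and hence so is $\xi^\nu$.

Suppose that $|z^\nu|\to\infty$ along a subsequence. Then all the points
$z^\nu+\xi^\nu_j$ eventually lie outside $K$, where $S=m/\ell$. Thus
$\nabla Q(\xi^\nu)=\nabla_\xi\Phi\to0$, so $\xi^\nu\to0$. This contradicts
\[
\beta\le\Phi(z^\nu,\xi^\nu,\theta^\nu)\le Q(\xi^\nu)-m+m=Q(\xi^\nu).
\]
The sequence is therefore bounded, and any of its limit points is as required.
\end{proof}

\subsection{Linking and the existence of a chord}

Split $E=E^+\oplus E^-$ so that $Q$ is positive definite on $E^+$ and negative
definite on $E^-$. For $R_1,R_2>0$ and $0<\epsilon<\pi$, let
\begin{align*}
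\Sigma&=\{(z,\xi,\theta)\in\X\mid \xi\in E^-,\ |\xi|\le R_1,\ |z-z_0|\le R_2,\
0\le\theta\le\pi\},\\
\Gamma&=\{(z_0,\xi,\theta)\in\X\mid\xi\in E^+,\ |\xi|^2+\theta^2=\epsilon^2\}.
\end{align*}
The set $\Sigma$ is a compact convex body in the subspace
$\Y=\R^{n,k}\times E^-\times\R$, and $\partial\Sigma$ denotes its boundary in
$\Y$.

\begin{lem}\label{lem:signs}
The constants $R_1,R_2,\epsilon$ can be chosen so that $\Phi\le0$ on
$\partial\Sigma$ and $\Phi>0$ on $\Gamma$.
\end{lem}

\begin{proof}
Choose $R_1$ so that $Q\le-m$ on the sphere of radius $R_1$ in $E^-$. Then
choose $R_2>R_1$ with $K\subset B(z_0,R_2-R_1)$. On $\Sigma$, the first two
terms of \eqref{eq:Phi} are non-positive and the third is at most $m$. Where
$|\xi|=R_1$, the first is at most $-m$. Where $|z-z_0|=R_2$, the second equals
$-m$. Where $\theta\in\{0,\pi\}$, the third vanishes. Hence $\Phi\le0$ on
$\partial\Sigma$.

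Choose $\epsilon$ with $B(z_0,2\epsilon)\subset U$. On $\Gamma$, the second
term then vanishes, while the other two are non-negative and not both zero.
\end{proof}

\begin{lem}\label{lem:link}
If a continuous map $h\colon\Sigma\to\X$ fixes $\partial\Sigma$ pointwise, then
$h(\Sigma)$ meets $\Gamma$.
\end{lem}

\begin{proof}
Define $P\colon\X\to\Y$ by
\[
P(z,\xi^++\xi^-,\theta)=\Big(z,\;\xi^-,\;\sqrt{|\xi^+|^2+\theta^2}\Big).
\]
This map is the identity on $\Sigma$, and $\Gamma$ is the preimage of the
interior point $w=(z_0,0,\epsilon)$ of $\Sigma$. If $h(\Sigma)$ missed
$\Gamma$, then $P\circ h$, followed by radial projection from $w$, would
retract $\Sigma$ onto $\partial\Sigma$. By Brouwer's theorem, no such
retraction exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chord}]
Take $\Sigma$ and $\Gamma$ as in Lemma \ref{lem:signs}, and let
$\beta=\min_\Gamma\Phi>0$. By Lemmas \ref{lem:crit} and \ref{lem:compact}, it
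suffices to rule out a bound $|\nabla\Phi|\ge\delta>0$ on $\{\Phi\ge\beta\}$.

Suppose such a bound holds. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$
on $(-\infty,0]$ and to $1$ on $[\beta,\infty)$. The vector field
\[
-\chi(\Phi)\,\frac{\nabla\Phi}{1+|\nabla\Phi|^2}
\]
is smooth and bounded, so it has a global flow $h^t$ on $\X$. This flow fixes
$\partial\Sigma$ pointwise. Along its orbits $\Phi$ never increases, and it
decreases at a rate of at least $\delta^2/(1+\delta^2)$ as long as
$\Phi\ge\beta$. Since $\Phi$ is bounded on the compact set $\Sigma$, we have
$h^t(\Sigma)\subset\{\Phi<\beta\}$ for large $t$. Then $h^t(\Sigma)$ misses
$\Gamma$, contradicting Lemma \ref{lem:link}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
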